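\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\Ac{{\mathcal A}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Nc{{\mathcal N}}
\newcommand\R{{\mathbb R}}
\newcommand\Pt{\widetilde P}
\newcommand\rlo{\underline r}
\newcommand\rhi{\overline r}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\BV}{{\rm BV}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of bistability]{A short proof of bistability for
globally coupled fractional linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the globally coupled interval maps of Bardet, Keller and
Zweim\"uller, whose self-consistent Perron-Frobenius operator has one or three
fixed densities, depending on the coupling strength. We give: 1) A short,
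self-contained proof of their theorem that every orbit converges to a fixed
density, including all its stability assertions. It rests on a comparison with
constant parameters and on an identity for harmonic and arithmetic means.
2) A proof of Keller's conjecture that the densities attracted by the unstable
fixed point form the common boundary of the other two basins.
\end{abstract}

\maketitle

\section{Introduction}

In a system of \emph{globally coupled maps}, many units are moved by the same
map, and the choice of that map depends on their current average, the
\emph{mean field}. Kaneko \cite{Kan} discovered numerically that this average
may keep fluctuating however large the system is. In the limit of infinitely
many units the state is a probability density, and it evolves under a nonlinear
operator $\Pt$, the \emph{self-consistent Perron-Frobenius operator (PFO)}.

For weakly coupled smooth expanding maps this operator has a single equilibrium;
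see \cite{Kel00} and the survey \cite{Tan}. For stronger coupling there are
bifurcation results \cite{BL} and criteria for local stability \cite{CGT}.
Bardet, Keller and Zweim\"uller \cite{BKZ} found a model in which the fate of
\emph{every} initial density can be described on both sides of a bifurcation.
This description, Theorem~2 of their paper, is our subject. (Their results on
finite and noisy systems are not treated here.)

Their proof, the only one we know of, represents a special class of densities
by measures on an auxiliary interval. It studies the induced nonlinear dynamics
of these measures, obtains uniform convergence estimates in the Wasserstein
metric, and carries them over to general densities by shadowing. We avoid these
three steps. We record the parameters along one orbit, treat them as given, and
work with the resulting product of \emph{linear} operators. There are three
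observations.
\begin{description}
\item[Loss of memory] The product forgets the initial density, which may
  therefore be replaced by the constant $1$.
\item[Comparison] The field increases with each earlier parameter. Hence the
  upper and lower limits of the parameters satisfy $\rhi\leq H(\rhi)$ and
  $\rlo\geq H(\rlo)$, where $r=H(r)$ is the scalar equation for equilibria.
  Up to and including the bifurcation point, this finishes the proof.
\item[Cancellation] In a suitable coordinate the two branches of the map act as
  a harmonic and an arithmetic mean. An identity in which the parameter cancels
  shows that an orbit avoiding certain open traps tends to the constant density.
\end{description}

Several ingredients are taken from \cite{BKZ} and proved again below: the special
densities, whose transformation rule goes back to Schweiger \cite{Sch}, their
monotonicity, the approximation by step functions, and the use of the two
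extreme branches to decide whether an orbit is trapped. Our identity
\eqref{eq:identity} replaces the tangency estimates of \cite[Lemma~10]{BKZ}.
Loss of memory is well known for expanding maps, see e.g.\ \cite{OSY}; we obtain
it by the lower bound argument of Lasota and Yorke \cite{LY}. Opening a feedback
loop and comparing with constant inputs is a method from monotone control
theory, see Angeli and Sontag \cite{AS}.

Section~\ref{sec:model} presents the model and the theorems.
Section~\ref{sec:linear} deals with prescribed parameters, and in
Section~\ref{sec:nonlinear} the feedback is restored. One routine calculation is
left to the appendix. No result of the papers just cited is assumed.

\section{Model and main results}\label{sec:model}

\subsection{The local maps}

Let $X:=[-\frac12,\frac12]$, with Lebesgue measure $\lambda$. We write
$\|\cdot\|$ for the norm of $L_1=L_1(X,\lambda)$, and $\Dc\subset L_1$ for the
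set of probability densities. Topological notions in $\Dc$ refer to this norm.
For $|r|<\frac23$ define $T_r:X\to X$ by
\[
  T_r(x):=\frac{(r+4)x+r+1}{2rx+2}\pmod 1,
\]
and let $P_r$ be its PFO, a positive linear contraction of $L_1$ which preserves
integrals. Thus $T_0$ is the doubling map, and
\begin{equation}\label{eq:P0}
  P_0g(x)=\tfrac12g\left(\tfrac x2-\tfrac14\right)
         +\tfrac12g\left(\tfrac x2+\tfrac14\right).
\end{equation}
The operator $P_r$ fixes the probability density
\begin{equation}\label{eq:ur}
  u_r(x):=\frac{c_r}{(1-rx)^2-r^2}=1+2rx+O(r^2),
\end{equation}
where $c_r$ is a normalising constant; see the appendix. Note that $u_0=1$ and
that $r\mapsto u_r$ is continuous.

\subsection{The field and the feedback}

Put $\phi(g):=\int_Xxg(x)\,dx$ and $R:=[-\frac25,\frac25]$. Let $G:X\to R$ be an
odd $C^1$ function with $G'>0$, and write $B:=G'(0)$. The self-consistent PFO is
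\[
  \Pt:\Dc\to\Dc,\qquad \Pt u:=P_{G(\phi(u))}u .
\]
Since $T_{-r}(-x)=-T_r(x)$ a.e., it commutes with the reflection
$u(x)\mapsto u(-x)$. Consider the odd function $H(r):=G(\phi(u_r))$. Our standing
hypothesis is
\[
  \textbf{Assumption:}\quad H\text{ is strictly concave on }[0,\tfrac23).
\]
This is contained in Assumption~II of \cite{BKZ}. Their Assumption~I is not
needed, nor are their analyticity and concavity conditions on $G$.

By \eqref{eq:ur}, $H'(0)=B/6$. So $H(r)/r$ decreases strictly on $(0,\frac23)$,
from $B/6$ to values below $1$. If $B>6$ (the \emph{bistable regime}), then $H$
has exactly one positive fixed point $r_*$, and $r_*<G(\frac12)\leq\frac25$. If
$B\leq6$ (the \emph{stable regime}), there is none and we put $r_*:=0$. In both
cases $\Pt$ fixes $u_0$ and $u_{\pm r_*}$, and
\begin{equation}\label{eq:sign}
  H(r)-r\ \text{ has the sign of }\ r_*-r\qquad(0<r<\tfrac23).
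\end{equation}

\subsection{The long-term behaviour}

Let $\Ac_+$, $\Ac_0$, $\Ac_-$ be the sets of densities whose $\Pt$-orbits
converge to $u_{r_*}$, $u_0$, $u_{-r_*}$, respectively. Let $\BV_0$ be the space
of functions of bounded variation on $X$ with integral zero, normed by the
(essential) variation $\Var$. The next statement is Theorem~2 of \cite{BKZ}. We
spell out its hyperbolicity assertion, which is their Proposition~5, and add the
Lyapunov stability from their Remark~5.

\begin{theo}[\textbf{Global dynamics of $\Pt$}]\label{theo:main}\leavevmode
\begin{enumerate}[1)]
\item In the stable regime $\Pt^nu\to u_0$ for every $u\in\Dc$. In particular
  there is no other fixed point.
\item In the bistable regime the following hold.
  \begin{enumerate}[a)]
  \item $\Dc=\Ac_-\cup\Ac_0\cup\Ac_+$. In particular the fixed points are exactly
    $u_{-r_*}$, $u_0$ and $u_{r_*}$.
  \item The sets $\Ac_\pm$ are open, and $u_{\pm r_*}$ are Lyapunov stable.
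  \item Each of $\Ac_\pm$ contains convex analytic densities arbitrarily close
    to $u_0$, so that $u_0$ is unstable.
  \item The fixed point $u_0$ is hyperbolic: there is a bounded operator $Q$ on
    $\BV_0$ with
    \[
      \|\Pt(u_0+g)-u_0-Qg\|=o(\Var g)\qquad(g\to0\text{ in }\BV_0),
    \]
    and $\BV_0$ is the direct sum of an eigenline of $Q$ with eigenvalue
    $\Lambda:=\frac12+\frac B{12}>1$ and a closed invariant hyperplane on which
    $Q^n$ has norm $O(2^{-n})$.
  \end{enumerate}
\end{enumerate}
\end{theo}

Proposition~4 of \cite{BKZ} shows that the members of $\Ac_0$ which belong to the
class $\Cc$ defined below lie on the boundary of both $\Ac_+$ and $\Ac_-$. Keller
proved that every member of $\Ac_0$ lies on at least one of the two boundaries,
and conjectured that it lies on both \cite[Proposition~3 and Remark~1]{Kel10}. As
a complement to Theorem~\ref{theo:main} we confirm this.

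\begin{theo}[\textbf{The common boundary of the basins}]\label{theo:boundary}
In the bistable regime, $\partial\Ac_+=\partial\Ac_-=\Ac_0$.
\end{theo}

\section{Proofs: prescribed parameters}\label{sec:linear}

In this section $(r_n)_{n\geq0}$ is an arbitrary sequence in $R$, and
\[
  P^{(n)}:=P_{r_{n-1}}\cdots P_{r_0},\qquad
  \rlo:=\liminf r_n,\qquad \rhi:=\limsup r_n .
\]

\subsection{Harmonic and arithmetic means}

For $t>0$ let $h_t$ be the fractional linear homeomorphism of $X$ which
multiplies the ratio $(1+2x)/(1-2x)$ by $t$. Then $h_s\circ h_t=h_{st}$, and
$h_t(x)$ is non-decreasing in $t$. The PFO of $h_t$ is the isometry
\[
  U_tg=w_t\cdot g\circ h_t^{-1},\quad\text{where}\quad
  w_t(x):=(h_t^{-1})'(x)=\frac{t}{\bigl(t(\frac12-x)+(\frac12+x)\bigr)^2}.
\]
The density $w_t=U_t1$ is convex and analytic, takes its values between $t$ and
$1/t$, and has reflection $w_{1/t}$. Moreover $w_1=1$ and $U_sw_t=w_{st}$.

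For $s=s(r):=\frac{2+r}{2-r}$ we have
\begin{equation}\label{eq:h}
  h_s(x)=\frac{x+r/4}{1+rx},\qquad
  h_s^{-1}(x)=x-r\,\frac{\frac14-x^2}{1-rx},\qquad
  w_s(x)=1+2rx+O(r^2).
\end{equation}
The first formula shows that $T_r=T_0\circ h_s$, so $P_r=P_0U_s$. The map
$t\mapsto U_tg$ is continuous for continuous $g$. As the $U_t$ are isometries,
$(t,g)\mapsto U_tg$ is then continuous on $(0,\infty)\times L_1$, and so $\Pt$ is
continuous.

Let
\[
  \sigma(t):=\frac{2t}{1+t}\ \leq\ \tau(t):=\frac{1+t}2
\]
be the harmonic and the arithmetic mean of $1$ and $t$, and put
$p(t):=t/(1+t)$. All three functions are increasing. Inserting $w_t$ into
\eqref{eq:P0} gives, term by term, the first of the formulas
\begin{equation}\label{eq:means}
  P_0w_t=(1-p(t))\,w_{\sigma(t)}+p(t)\,w_{\tau(t)},\qquad
  P_rw_t=P_0w_{s(r)t}.
\end{equation}
Denote by $\Cc[a,b]$ the closed convex hull of $\{w_t:a\leq t\leq b\}$. It is
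compact by the Arzel\`a-Ascoli theorem, and by \eqref{eq:means}
\begin{equation}\label{eq:hull}
  P_r\,\Cc[a,b]\subseteq\Cc[\sigma(sa),\tau(sb)],\qquad s=s(r).
\end{equation}
Since $s(R)=[\frac23,\frac32]$, $\sigma(\frac13)=\frac12$ and $\tau(3)=2$, the
set $\Cc:=\Cc[\frac12,2]$ is invariant under all $P_r$ with $r\in R$.

\subsection{Loss of memory}

\begin{lemma}[\textbf{The initial density is forgotten}]\label{lem:memory}
For $u,v\in\Dc$ we have $\|P^{(n)}u-P^{(n)}v\|\to0$. In particular,
$P_r^n1\to u_r$ for $r\in R$.
\end{lemma}

\begin{proof}
For $r\in R$ we have $T_r'=2w_{1/s(r)}\geq\frac43$. So the $2^n$ full branches of
$T_{r_{n-1}}\circ\dots\circ T_{r_0}$ have domains $J$ of length at most
$(\frac34)^n$. The two terms in \eqref{eq:means} are the contributions of the two
branches, whence $P^{(n)}1_J=\lambda(J)\,w_t$ for some $t\in[\frac12,2]$. Replace
$u$ by its average on each $J$. The error tends to $0$ in $L_1$, and $P^{(n)}$
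maps the resulting step function into $\Cc$. Thus $\dist(P^{(n)}u,\Cc)\to0$ for
every $u\in\Dc$.

All members of $\Cc$ are densities bounded below by $\frac12$, so $\Cc$ has
diameter at most $1$. Any $g\in L_1$ with integral zero is $\frac12\|g\|$ times a
difference of two densities. Therefore
\[
  L:=\lim_{n\to\infty}\|P^{(n)}g\|\leq\tfrac12\|g\|,
\]
the limit existing by monotonicity. The same inequality for $P^{(m)}g$ and the
sequence $(r_n)_{n\geq m}$ reads $L\leq\frac12\|P^{(m)}g\|$. Letting $m\to\infty$
gives $L=0$.
\end{proof}

\subsection{Comparison with constant parameters}

For $u,v\in\Dc$ write $u\preceq v$ if $\int fu\,d\lambda\leq\int fv\,d\lambda$
for all non-decreasing $f:X\to\R$. This is a closed partial order, and
$u\preceq v$ implies $\phi(u)\leq\phi(v)$. As
$\int fw_t\,d\lambda=\int f\circ h_t\,d\lambda$, the densities $w_t$ increase
with $t$ in this order.

\begin{lemma}[\textbf{Sandwich between invariant densities}]\label{lem:sandwich}
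\leavevmode
\begin{enumerate}[a)]
\item $P^{(n)}1$ is non-decreasing for $\preceq$ in each of $r_0,\dots,r_{n-1}$.
\item For $u\in\Dc$ the sequence $(P^{(n)}u)$ is relatively compact, and its
  accumulation points $v$ satisfy $u_{\rlo}\preceq v\preceq u_{\rhi}$. In
  particular, $r_n\to r$ implies $P^{(n)}u\to u_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Call a bounded linear functional $\ell$ on $L_1$ \emph{monotone} if
$\ell(w_t)$ is non-decreasing in $t>0$. For such $\ell$ and $t<t'$,
\eqref{eq:means} yields
\[
  \ell(P_0w_{t'})-\ell(P_0w_t)\geq
  \bigl(p(t')-p(t)\bigr)\bigl(\ell(w_{\tau(t)})-\ell(w_{\sigma(t)})\bigr)\geq0 .
\]
So $\ell(P_rw_t)=\ell(P_0w_{s(r)t})$ is non-decreasing in both $t$ and $r$. Hence
$\ell\circ P_r$ is again monotone, and $r\mapsto\ell(P_rv)$ is non-decreasing for
each $v\in\Cc$. By the first of these facts,
$\ell(g):=\int f\cdot P_{r_{n-1}}\cdots P_{r_{k+1}}g\,d\lambda$ is monotone for
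every non-decreasing $f$. The second, with $v=P^{(k)}1$, then gives the assertion
for $r_k$.

b) Fix $m$ and let $\rho_m:=\sup_{k\geq m}r_k$. By Lemma~\ref{lem:memory}, the
distance from $P^{(n)}u$ to $P_{r_{n-1}}\cdots P_{r_m}1$ tends to $0$. The latter
densities lie in the compact set $\Cc$, and by a)
\[
  P_{r_{n-1}}\cdots P_{r_m}1\ \preceq\ P_{\rho_m}^{\,n-m}1\ \longrightarrow\
  u_{\rho_m}.
\]
Thus $v\preceq u_{\rho_m}$, and $m\to\infty$ gives $v\preceq u_{\rhi}$. The lower
bound follows in the same way.
\end{proof}

\subsection{The two extreme branches}

Put $s_n:=s(r_n)$ and
\[
  a_0=b_0:=1,\qquad a_{n+1}:=\sigma(s_na_n),\qquad b_{n+1}:=\tau(s_nb_n).
\]
Then $\frac12\leq a_n\leq b_n\leq2$, and $P^{(n)}1\in\Cc[a_n,b_n]$ by
\eqref{eq:hull}. By Lemma~\ref{lem:memory},
\begin{equation}\label{eq:close}
  \dist\bigl(P^{(n)}u,\Cc[a_n,b_n]\bigr)\to0\qquad(u\in\Dc).
\end{equation}

\begin{lemma}[\textbf{Collapse of the intervals}]\label{lem:collapse}
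If $\limsup a_n\leq1\leq\liminf b_n$, then $a_n\to1$ and $b_n\to1$.
\end{lemma}

\begin{proof}
We have $2b_{n+1}-1=s_nb_n$ and $2/a_{n+1}-1=1/(s_na_n)$. The parameter drops out
of the product:
\begin{equation}\label{eq:identity}
  (2b_{n+1}-1)\Bigl(\frac2{a_{n+1}}-1\Bigr)=\frac{b_n}{a_n}.
\end{equation}
Let $M:=\limsup b_n/a_n$, and choose an accumulation point $(a,b)$ of
$(a_{n+1},b_{n+1})$ with $b/a=M$. Then $(2b-1)(2/a-1)\leq b/a$. But
$a\leq1\leq b$, so $2b-1\geq b$ and $2/a-1\geq1/a$. Both must be equalities,
which means $a=b=M=1$. Hence $b_n-a_n\to0$, and the hypothesis forces both
sequences to tend to $1$.
\end{proof}

\section{Proofs: the self-consistent PFO}\label{sec:nonlinear}

\subsection{Convergence of all orbits}

Given $u\in\Dc$, we use Section~\ref{sec:linear} with
$r_n:=G(\phi(\Pt^nu))$, so that $\Pt^nu=P^{(n)}u$. Applying $G\circ\phi$ to the
inequalities of Lemma~\ref{lem:sandwich}b) gives
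\[
  H(\rlo)\leq\rlo\leq\rhi\leq H(\rhi).
\]
By \eqref{eq:sign} and the oddness of $H$, this implies
$-r_*\leq\rlo\leq\rhi\leq r_*$. In the stable regime we get $r_n\to0$, hence
$\Pt^nu\to u_0$. \emph{This proves part 1) of Theorem~\ref{theo:main}.}

From now on $B>6$. If $\rlo>0$, then $H(\rlo)\leq\rlo$ forces $\rlo\geq r_*$, so
$r_n\to r_*$. Thus
\begin{equation}\label{eq:criterion}
  \rlo>0\quad\Longrightarrow\quad u\in\Ac_+ .
\end{equation}

\begin{lemma}[\textbf{Open traps}]\label{lem:trap}
For each $a\in(1,2]$ there is $\varepsilon>0$ such that $\Ac_+$ contains the open
set $\Nc_a:=\{u\in\Dc:\dist(u,\Cc[a,2])<\varepsilon\}$.
\end{lemma}

\begin{proof}
As $\Cc[a,2]$ grows when $a$ decreases, we may take $a$ close to $1$. By
\eqref{eq:h} and $s'(0)=1$,
\[
  s\bigl(G(\phi(w_a))\bigr)=1+\tfrac B6(a-1)+o(a-1),\qquad
  \frac1{2-a}=1+(a-1)+o(a-1).
\]
Since $B>6$, there is therefore $\varepsilon>0$ with
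$s(G(\phi(w_a)-\varepsilon))>1/(2-a)$.

Let $u\in\Dc$ and $v\in\Cc[a,2]$ satisfy $\|u-v\|<\varepsilon$, and put
$r:=G(\phi(u))$. From $\phi(v)\geq\phi(w_a)$ we get $s(r)>1/(2-a)$, which is
equivalent to $\sigma(s(r)a)>a$. So $P_rv\in\Cc[a,2]$ by \eqref{eq:hull}, while
$\|\Pt u-P_rv\|\leq\|u-v\|<\varepsilon$. Hence $\Pt\Nc_a\subseteq\Nc_a$. Along an
orbit in $\Nc_a$ we thus have $s_n>1/(2-a)>1$ for all $n$, and
\eqref{eq:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}, 2a)--2c)]
For any $u\in\Dc$, one of the following cases occurs.
\begin{enumerate}[(i)]
\item $\limsup a_n>1$. Choose $a>1$ with $a_n\geq a$ infinitely often. By
  \eqref{eq:close} the orbit enters $\Nc_a$, so $u\in\Ac_+$.
\item $\liminf b_n<1$. By reflection, $u\in\Ac_-$.
\item $\limsup a_n\leq1\leq\liminf b_n$. By Lemma~\ref{lem:collapse} the sets
  $\Cc[a_n,b_n]$ shrink to $\{1\}$, so $u\in\Ac_0$ by \eqref{eq:close}.
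\end{enumerate}
This proves 2a). It also shows that $\Ac_+$ is the union of the open sets
$\Pt^{-n}\Nc_a$, so $\Ac_+$ and its reflection $\Ac_-$ are open. For
$t\in(1,2]$, Lemma~\ref{lem:trap} gives $w_t\in\Ac_+$ and $w_{1/t}\in\Ac_-$.
Letting $t\to1$ proves 2c).

It remains to check Lyapunov stability, say of $u_{r_*}$. For small $\delta>0$ let
\[
  I_\delta:=\{v\in\Cc:u_{r_*-\delta}\preceq v\preceq u_{r_*+\delta}\}.
\]
By compactness these sets shrink to $\{u_{r_*}\}$ as $\delta\to0$. On $I_\delta$
the function $G\circ\phi$ takes values in $[H(r_*-\delta),H(r_*+\delta)]$, which
lies in $(r_*-\delta,r_*+\delta)$ by \eqref{eq:sign}. Choose $\eta\in(0,\delta)$
such that $|G\circ\phi-r_*|<\delta$ on the $\eta$-neighbourhood of $I_\delta$,
and let $\|u-u_{r_*}\|<\eta$. If $|r_k-r_*|<\delta$ for all $k<n$, then
Lemma~\ref{lem:sandwich}a) gives
$P^{(n)}u_{r_*}=\lim_mP^{(n)}P_{r_*}^m1\in I_\delta$. Hence
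$\dist(\Pt^nu,I_\delta)<\eta$ and $|r_n-r_*|<\delta$. By induction the whole
orbit stays within $\delta$ of $I_\delta$.
\end{proof}

\subsection{The derivative at $u_0$}

The operator $Q$ below is that of \cite[Proposition~5]{BKZ}. The formula given
there for its stable subspace needs a correction, which was made in \cite{Kel10}.

\begin{proof}[Proof of Theorem~\ref{theo:main}, 2d)]
Let $e(x):=x$, so that $P_0e=\frac12e$ and $\phi(e)=\frac1{12}$. Take $g\in\BV_0$
with $\Var g\leq1$. As $\|g\|_\infty\leq\Var g$, the function $1+g$ is a density.
Its parameter is $r=G(\phi(g))=B\phi(g)+o(\Var g)$. Put $s:=s(r)$. By
\eqref{eq:h}, $|h_s^{-1}(x)-x|\leq|r|$. So $|g(h_s^{-1}x)-g(x)|$ is at most the
variation of $g$ on $[x-|r|,x+|r|]\cap X$, and integration gives
\[
  \|U_sg-g\|\leq\|w_s-1\|\,\|g\|_\infty+2|r|\Var g=O\bigl((\Var g)^2\bigr).
\]
Since $w_s=1+2re+O(r^2)$, we obtain in $L_1$
\[
  \Pt(1+g)=P_0(w_s+U_sg)=1+Qg+o(\Var g),\qquad Qg:=P_0g+B\phi(g)\,e .
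\]
Clearly $Qe=\Lambda e$. By \eqref{eq:P0}, $\Var P_0g\leq\frac12\Var g$, so
\[
  \kappa(g):=B\sum_{k\geq0}\Lambda^{-k-1}\phi(P_0^kg)
\]
is a bounded functional on $\BV_0$. It satisfies $\kappa(e)=1$ and
$\kappa(P_0g)=\Lambda\kappa(g)-B\phi(g)$, whence $\kappa\circ Q=\Lambda\kappa$.
Thus $\ker\kappa$ is a closed invariant complement of $\R e$. For
$g\in\ker\kappa$, the function $Q^ng$ lies in $\ker\kappa$ and differs from
$P_0^ng$ by a multiple of $e$. So $Q^ng=P_0^ng-\kappa(P_0^ng)\,e$, which has
variation $O(2^{-n})\Var g$.
\end{proof}

The proof of Theorem~\ref{theo:main} is now complete.

\subsection{The boundary of the basins}

As in \cite{Kel10}, we shall perturb a density without changing its first $n$
parameters. Here the perturbation has a weight which does not depend on $n$, and
this allows us to choose the basin. The next lemma lets us discard an initial
piece of the orbit.

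\begin{lemma}[\textbf{Lifting approximations}]\label{lem:lift}
If $u\in\Dc$ and $\Pt u\in\overline{\Ac_+}$, then $u\in\overline{\Ac_+}$.
\end{lemma}

\begin{proof}
Let $r:=G(\phi(u))$, $z:=U_{s(r)}u$ and $v:=P_0z=\Pt u$, and take $v_j\in\Ac_+$
with $v_j\to v$. Put $q:=z/(v\circ T_0)$ where $v\circ T_0>0$, and $q:=1$
elsewhere. By \eqref{eq:P0}, $P_0q=1$ and $z=q\cdot v\circ T_0$. So the densities
$z_j:=q\cdot v_j\circ T_0$ satisfy $P_0z_j=v_j$ and $\|z_j-z\|=\|v_j-v\|\to0$.

The continuous self-map $\rho\mapsto G(\phi(U_{1/s(\rho)}z_j))$ of the interval
$R$ has a fixed point $\rho_j$. Then $y_j:=U_{1/s(\rho_j)}z_j$ satisfies
$\Pt y_j=v_j$, so $y_j\in\Ac_+$. Each accumulation point of $(\rho_j)$ solves
$\rho=G(\int h_{1/s(\rho)}\,z\,d\lambda)$. The right-hand side is non-increasing
in $\rho$, so the solution $\rho=r$ is the only one. Hence $\rho_j\to r$ and
$y_j\to u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:boundary}]
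The sets $\Ac_\pm$ are open and disjoint, so their boundaries lie in $\Ac_0$. By
symmetry it suffices to show that each $u\in\Ac_0$ belongs to
$\overline{\Ac_+}$. The fields $\phi_k:=\phi(\Pt^ku)$ tend to $0$, and by
Lemma~\ref{lem:lift} we may assume $|\phi_k|\leq\frac1{12}$ for all $k\geq0$.

Fix $\varepsilon\in(0,1)$ and $t\in(1,2]$ with $0<\phi(w_t)\leq\frac1{12}$. The
density $(1-\varepsilon)+\varepsilon w_t$ lies in $\Cc[1,2]$ and has positive
field. By \eqref{eq:hull} its image lies in $\Cc[a,2]$ for some $a>1$, so it
belongs to $\Ac_+$.

Given $n\geq1$, put $v_n:=w_t$. We construct $v_{n-1},\dots,v_0\in\Dc$ with
\[
  P_{r_k}v_k=v_{k+1}\quad\text{and}\quad\phi(v_k)=\phi_k\qquad(0\leq k<n).
\]
The inverse branches of $T_{r_k}$ are $x\mapsto h_{s_k}^{-1}(\frac x2\pm\frac14)$.
They transport $v_{k+1}$ to two densities $v^\pm$ with $P_{r_k}v^\pm=v_{k+1}$. By
\eqref{eq:h}, $h_{s_k}^{-1}$ moves no point by more than $\frac18$. As
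$|\phi(v_{k+1})|\leq\frac1{12}$, we get
$\pm\phi(v^\pm)\geq\frac14-\frac18-\frac1{24}=\frac1{12}$. So some convex
combination $v_k$ of $v^+$ and $v^-$ has field $\phi_k$.

Let $u':=(1-\varepsilon)u+\varepsilon v_0$. By induction on $k$, the density
$\Pt^ku'$ equals $(1-\varepsilon)\Pt^ku+\varepsilon v_k$ for $k\leq n$, because
this mixture has field $\phi_k$ for $k<n$. Hence $\Pt^nu'$ is within
$\|\Pt^nu-1\|$ of $(1-\varepsilon)+\varepsilon w_t$. Since $\Ac_+$ is open,
$u'\in\Ac_+$ if $n$ was chosen large enough. Finally, $\|u'-u\|\leq2\varepsilon$,
and $\varepsilon$ was arbitrary.
\end{proof}

\appendix

\section{Invariance of the densities $u_r$}

Let $s=s(r)$. We have $w_s(x)=(1-r^2/4)/(1-rx)^2$ and
\[
  1-rh_s^{-1}(x)\pm r=\frac{(1\pm\frac r2)(1\pm\frac r2-2rx)}{1-rx}.
\]
Therefore $U_su_r(x)=c_r/\bigl((1+\frac r2-2rx)(1-\frac r2-2rx)\bigr)$, and
\eqref{eq:P0} gives
\[
  P_ru_r(x)=\frac{c_r}{2(1-rx)}\left(\frac1{1-rx+r}+\frac1{1-rx-r}\right)=u_r(x).
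\]

\end{document}
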